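# Semigroup Membership in Lattices of Sol and Other Cyclic Extensions of $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study membership in finitely generated subsemigroups of the groups $\mathbb Z^d\rtimes_A\mathbb Z$. For hyperbolic $2\times2$ matrices $A$, which yield all lattices of the Lie group Sol, decidability was left open by Dong. We show that the problem is NP-complete. The result extends to every dimension under a condition on the eigenvalues of $A$. We prove that each instance either reduces to subgroup membership, or can be solved using only polynomially many powers of $A$. In the second case, we store these powers in the control-states of an integer vector addition system, following a construction of Blondin, Haase, Mazowiecki and Raskin for finite matrix monoids. We then show that one of the groups covered by our theorem has an undecidable knapsack problem. This answers a question of Bodart, who asked for a group with decidable submonoid membership and undecidable knapsack problem.

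## 1. Introduction

The *semigroup membership problem* asks whether a given matrix is a product of matrices from a given finite set. It is undecidable in general [Mar47], even in $\mathrm{SL}_4(\mathbb Z)$ [Mih58], and decidable in $\mathrm{SL}_2(\mathbb Z)$ [CK05]. For solvable groups of integer matrices, subgroups and subsemigroups behave very differently. These groups are polycyclic, so membership in subgroups is always decidable [Mal58]. Membership in subsemigroups is undecidable already in some nilpotent groups [Rom23]. We refer to [Don23] for a survey.

The smallest polycyclic groups that are not virtually abelian are, up to finite index, of the form $\mathbb Z^2\rtimes_A\mathbb Z$. If $A$ is unipotent, we obtain the Heisenberg group, where semigroup membership is decidable [COSW19]. The other case is that of a *hyperbolic* matrix $A$, which has no eigenvalue of modulus one. It comprises the lattices of Sol, the fundamental groups of Anosov torus bundles, and the groups $\mathbb Z[\lambda]\rtimes_\lambda\mathbb Z$ for real quadratic units $\lambda$. Dong [Don25a] solved the identity problem in these groups and left semigroup membership in $\mathbb Z[\lambda]\rtimes_\lambda\mathbb Z$ as an open problem.

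Our starting point is a construction of Blondin, Haase, Mazowiecki and Raskin [BHMR21] for affine integer vector addition systems with states. They read a sequence of affine maps from the last one applied to the first, and keep the product of the matrices in the control-state. Each step then merely adds a vector. If the matrices generate a finite monoid, the result is an ordinary integer vector addition system with states ($\mathbb Z$-VASS). A hyperbolic matrix generates an infinite monoid, so this does not apply directly. We show that finitely many of its powers suffice, except on instances where the semigroup may be replaced by a group.

**Main contributions.** In Section 2 we define *tame* matrices by a condition on their eigenvalues. They include all hyperbolic matrices of $\mathrm{GL}_2(\mathbb Z)$, and all matrices of $\mathrm{GL}_3(\mathbb Z)$ with irreducible characteristic polynomial and a single real eigenvalue. They also include the companion matrices of all Salem numbers.

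**Theorem 1.1.** *For every tame matrix $A\in\mathrm{GL}_d(\mathbb Z)$, submonoid and semigroup membership in $\mathbb Z^d\rtimes_A\mathbb Z$ are NP-complete. For hyperbolic matrices of $\mathrm{GL}_2(\mathbb Z)$, this remains true when $A$ is part of the input.*

The *knapsack problem* asks whether $g=g_1^{n_1}\cdots g_k^{n_k}$ has a solution in natural numbers. Bodart [Bod25, Question B] asked whether some finitely generated group has decidable submonoid membership and an undecidable knapsack problem. We give a polycyclic example.

**Theorem 1.2.** *There is a tame matrix $A$ such that the knapsack problem of $\mathbb Z^d\rtimes_A\mathbb Z$ is undecidable.*

We also observe that Theorem 1.1 fails without a hypothesis on $A$. Table 1 summarizes the situation.

| Matrix $A$ | Submonoid membership in $\mathbb Z^d\rtimes_A\mathbb Z$ |
|---|---|
| finite order | decidable, e.g. by [BHMR21] |
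| $2\times2$ unipotent | decidable [COSW19] |
| $2\times2$ hyperbolic | **NP-complete** (Theorem 1.1) |
| tame, any dimension | **NP-complete** (Theorem 1.1), although knapsack can be undecidable (Theorem 1.2) |
| unipotent, large dimension | can be undecidable (Proposition 6.3) |

*Table 1. Submonoid membership in terms of the acting matrix.*

**Related work.** The closest work is that of Dong [Don25a], who uses signs along the eigendirections to decide whether a subsemigroup of $\mathbb Z^2\rtimes_A\mathbb Z$ is a group. Bodart and Dong [BD24] decide this for all virtually solvable matrix groups over the algebraic numbers. Proposition 4.5 below is a criterion of the same kind. The new work concerns semigroups that are not groups (Propositions 4.6 to 4.9).

A case distinction between a group-like situation and a bounded one also underlies the algorithms for nilpotent groups in [COSW19, Bod25]. Cadilhac, Chistikov and Zetzsche [CCZ20] decide rational subset membership in $\mathbb Z[1/q]\rtimes\mathbb Z$ with automata reading base-$q$ expansions. Dong suggested adapting their method to base $\lambda$. Our proof does not use expansions.

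Undecidable knapsack problems are known in nilpotent groups [KLZ16] and in abelian-by-cyclic groups [Don25b]. Bodart [Bod25] and Shafrir (see [Don24]) separated submonoid membership from rational subset membership. Since knapsack is a special case of the latter, Theorem 1.2 sharpens that separation. Its proof uses a classical congruence for powers, familiar from the work of Denef [Den79] and Pheidas [Phe87].

**Structure of the paper.** Section 2 fixes notation. Section 3 translates bounded factorizations into $\mathbb Z$-VASS. Section 4 proves the structural result on submonoids, and Section 5 derives Theorem 1.1. The undecidability results are in Section 6, and we conclude in Section 7.

## 2. Preliminaries

**General notation.** Let $A\in\mathrm{GL}_d(\mathbb Z)$ have infinite order. We realize $\mathbb Z^d\rtimes_A\mathbb Z$ as the group $G_A$ of affine maps
$$g(z)=A^{h(g)}z+\Delta(g),\qquad h(g)\in\mathbb Z,\quad \Delta(g)\in\mathbb Z^d,$$
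with product $gg'=g\circ g'$. We call $h(g)$ the *height* of $g$. Elements of height zero are translations. We identify them with vectors, and write $\tau_z$ for the translation by $z$ inside products. Elements are encoded as $(d+1)\times(d+1)$ matrices with binary entries.

A *factorization* of $g$ over a finite set $X\subseteq G_A$ is a word $x_1\cdots x_n$ over $X$ whose product is $g$. It is *$N$-bounded* if $|h(x_1\cdots x_i)|\le N$ for all $i$. For $F\subseteq\mathbb R^d$, we write $\operatorname{cone}(F)$ for the set of finite nonnegative combinations of elements of $F$.

**Tame matrices.** A complex number $\mu$ *has a real power* if $\mu^n\in\mathbb R$ for some $n\ge1$. An eigenvalue is *extremal* if its modulus is strictly larger than that of every other eigenvalue, or strictly smaller. We speak of the *top* and the *bottom* eigenvalue, respectively. Extremal eigenvalues are real.

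A matrix $A\in\mathrm{GL}_d(\mathbb Z)$ with $d\ge2$ is *tame* if one of the following holds:

- **(T1)** no eigenvalue of $A$ has a real power;
- **(T2)** the characteristic polynomial of $A$ is irreducible over $\mathbb Q$, $A$ has an extremal eigenvalue, and every eigenvalue with a real power is extremal.

A hyperbolic matrix of $\mathrm{GL}_2(\mathbb Z)$ has two real irrational eigenvalues of different moduli, so it satisfies (T2). The other examples from the introduction satisfy (T2) as well. In the cubic case, a real power of a complex eigenvalue would have degree less than three, and so would equal $\pm1$. In the Salem case, the nonreal eigenvalues have modulus one and are not roots of unity.

No eigenvalue of a tame matrix is a root of unity. By Kronecker's theorem and $|\det A|=1$, both $A$ and $A^{-1}$ have spectral radius greater than one. Hence $|h(g)|$ is at most linear in the size of the encoding of $g$. A top eigenvalue has modulus greater than one, and a bottom eigenvalue has modulus less than one. Note that $A^{-1}$ is tame and that $G_{A^{-1}}=G_A$.

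**$\mathbb Z$-VASS.** A $\mathbb Z$-VASS is a finite directed graph whose edges are labelled by vectors of $\mathbb Z^d$. Its reachability problem asks whether some path between two given vertices has labels summing to a given vector. This problem is in NP when numbers are written in binary [HH14].

**Decision problems.** *Submonoid membership* in $G_A$ asks, given a finite set $X\subseteq G_A$ and $g\in G_A$, whether $g$ has a factorization over $X$. *Semigroup membership* asks for a nonempty factorization. One exists if and only if $x^{-1}g$ has a factorization for some $x\in X$, so it suffices to study submonoids.

**Two classical facts.** The first is a consequence of Pringsheim's theorem [FS09, Theorem IV.6].

**Fact 2.1.** *Let $c_n=\sum_{j=1}^rP_j(n)\nu_j^n$, where $r\ge1$, the $\nu_j$ are distinct nonzero complex numbers and the $P_j$ are nonzero polynomials. If $c_n\ge0$ for all $n\ge0$, then $\max_j|\nu_j|$ is one of the $\nu_j$.*

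**Fact 2.2** (cf. [Kho92]). *Let $F\subseteq\mathbb Z^d$ be finite, and let $\Lambda$ be the group it generates. There is $r\in\Lambda$ such that the monoid generated by $F$ contains $\Lambda\cap(r+\operatorname{cone}(F))$.*

*Proof.* Only finitely many points of $\Lambda$ have the form $\sum_{f\in F}t_ff$ with $0\le t_f<1$. Choose $m$ such that each of them is an integer combination of $F$ with coefficients at least $-m$. Put $r=m\sum_ff$. If $z=r+\sum_ft_ff\in\Lambda$ with all $t_f\ge0$, split each $t_f$ into its integer and fractional parts. ∎

## 3. From bounded factorizations to $\mathbb Z$-VASS

The following is the construction of [BHMR21, Section 3.2], with the finite monoid replaced by the finite set $\{A^k:|k|\le N\}$.

**Proposition 3.1.** *Given $X$, $g$, and $N$ in unary, deciding whether $g$ has an $N$-bounded factorization over $X$ is in NP.*

*Proof.* Induction on $n$ gives
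$$\Delta(x_1\cdots x_n)=\sum_{i=1}^nA^{h(x_1\cdots x_{i-1})}\Delta(x_i).\tag{1}$$
Consider the $\mathbb Z$-VASS with vertices $-N,\dots,N$. For each vertex $k$ and each $x\in X$ with $|k+h(x)|\le N$, it has an edge from $k$ to $k+h(x)$ labelled by $A^k\Delta(x)$. It can be built in polynomial time.

Paths starting in $0$ correspond to $N$-bounded words. By (1), such a word has product $g$ if and only if its path ends in $h(g)$ and its labels sum to $\Delta(g)$. ∎

## 4. The structure of submonoids

Throughout this section we fix a tame matrix $A$, a finite set $X\subseteq G_A$ not containing the identity, and $g\in G_A$. Let $S$ be the monoid and $H$ the group generated by $X$. Let $\kappa\ge1$ be the least integer bounding $|h(f)|$ for all $f\in X\cup\{g\}$. We prove the following.

**Theorem 4.1.** *Given $X$ and $g$, one can in polynomial time do one of the following:*

- *(a) correctly report that $g\in S$ if and only if $g\in H$;*
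- *(b) compute a number $N$ in unary such that, if $g\in S$, then $g$ has an $N$-bounded factorization.*

We call $X$ *two-way* if it contains elements of positive and of negative height. Otherwise the heights along a word are monotone, and (b) holds with $N=\kappa$. **For the rest of the section we assume that $X$ is two-way.** Then $h(S)$ is a submonoid of $\mathbb Z$ with elements of both signs. Hence $h(S)=h(H)=\gamma\mathbb Z$ for some $\gamma\ge1$.

We first study the translations in $S$. We then show that $S$ can differ from $H$ only if all generators push some point of an eigenline in the same direction. Finally, we compare the action of $g$ on that line with an explicit threshold.

### 4.1. Translations

Let $S_0$ and $H_0$ be the sets of translations in $S$ and in $H$.

**Lemma 4.2.**

- *(i) The monoid $S_0$ generates $H_0$ as a group. If $S_0$ is a group, then $S=H$.*
- *(ii) If a linear form $\ell$ is nonnegative on $S_0$, then $\ell(A^ks)\ge0$ for all $s\in S_0$ and $k\in\gamma\mathbb Z$.*

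*Proof.* Let $w\in S$ have height $k$, and choose $w'\in S$ of height $-k$. For $s\in S_0$ and $n\ge0$, the element $w\tau_s^nw'$ is the translation by
$$nA^ks+\Delta(ww')\in S_0 .$$
Letting $n\to\infty$ gives (ii).

Let $\Lambda$ be the group generated by $S_0$. Taking $n=0$ and $n=1$ shows that $A^k\Lambda\subseteq\Lambda$ for all $k\in\gamma\mathbb Z$. Thus $\Lambda$ is normal in $H$. Moreover, $w^{-1}=w'(ww')^{-1}\in S\Lambda$. Hence $S\Lambda$ is a group, and $H=S\Lambda$. Taking elements of height zero gives $H_0=\Lambda$. If $S_0=\Lambda$, then $H=S\Lambda=S$. ∎

### 4.2. Ordered eigenvalues

An *eigenform* for an eigenvalue $\mu$ is a nonzero linear form $\xi$ with $\xi\circ A=\mu\xi$. Under (T2), every eigenform is injective on $\mathbb Q^d$, because its kernel in $\mathbb Q^d$ is a proper $A$-invariant subspace.

Let $\xi$ be a real eigenform for an extremal eigenvalue $\lambda$. Each $f\in G_A$ induces an affine map of the real line,
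$$\hat f(y)=\lambda^{h(f)}y+\xi(\Delta(f)),\qquad\text{so that}\quad \hat f(\xi(z))=\xi(f(z)).$$
The homomorphism $f\mapsto\hat f$ is injective, since $|\lambda|\ne1$ and $\xi$ is injective on $\mathbb Z^d$. We call $f$ *expanding* if the slope of $\hat f$ is greater than one, and *contracting* if it lies strictly between zero and one. An element of nonzero height has a unique fixed vector $z_f\in\mathbb Q^d$, and $\xi(z_f)$ is the fixed point of $\hat f$.

**Definition 4.3.** The form $\xi$ is *monotone* if $\hat x$ has positive slope for every $x\in X$, and the set
$$I=\{p\in\mathbb R:\hat x(p)\ge p\text{ for all }x\in X\}$$
is nonempty. An extremal eigenvalue is *ordered* if it has a monotone eigenform.

Suppose that all slopes are positive. Let $p^-$ be the largest fixed point of an expanding generator, and $p^+$ the smallest fixed point of a contracting generator. Both exist since $X$ is two-way. An expanding generator satisfies $\hat x(p)\ge p$ exactly to the right of its fixed point, and a contracting one exactly to the left. Therefore:

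> $\xi$ is monotone if and only if $p^-\le p^+$ and $\xi$ is nonnegative on the translations in $X$. In that case $I=[p^-,p^+]$.

If $\xi$ is monotone, then for every $f\in S$ the map $\hat f$ is increasing and satisfies $\hat f(p)\ge p$ on $I$. In particular, $\xi$ is positive on $S_0\setminus\{0\}$.

**Lemma 4.4.** *Assume (T2) and $S_0\ne\{0\}$. Let $\ell\neq0$ be a real linear form that is nonnegative on $S_0$. Write $\ell=\sum_\mu\ell_\mu$ with $\ell_\mu\circ A=\mu\ell_\mu$. Then there is an extremal eigenvalue $\lambda$ such that $\ell_\lambda$ is monotone.*

*Proof.* The numbers $\mu^\gamma$ are pairwise distinct. Otherwise, a Galois automorphism would give an equality $\lambda_0^\gamma=\mu^\gamma$ with $\lambda_0$ extremal and $\mu\neq\lambda_0$.

Let $s\in S_0\setminus\{0\}$. By Lemma 4.2,
$$c_n=\ell(A^{\gamma n}s)=\sum_\mu\ell_\mu(s)\,\mu^{\gamma n}\ge0\qquad\text{for all }n\ge 0.$$
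We have $\ell_\mu(s)\ne0$ if and only if $\ell_\mu\neq0$. By Fact 2.1, some eigenvalue $\lambda$ of largest modulus among those with $\ell_\lambda\ne0$ satisfies $\lambda^\gamma>0$. By (T2), $\lambda$ is extremal. It is thus the only eigenvalue of its modulus, and does not depend on $s$.

The form $\xi=\ell_\lambda$ is real, and $\xi(s)=\lim_nc_n\lambda^{-\gamma n}\ge0$. So $\xi$ is nonnegative on $S_0$, and in particular on the translations in $X$. All slopes are positive because $\lambda^\gamma>0$.

It remains to show that $p^-\le p^+$. Let $u$ and $c$ be positive powers of an expanding and a contracting generator with fixed points $p^-$ and $p^+$, chosen so that $h(u)=-h(c)$. Then $uc\in S_0$. If $\alpha>1$ is the slope of $\hat u$, then
$$0\le\xi(\Delta(uc))=\hat u\hat c(p^+)-p^+=(\alpha-1)(p^+-p^-).\qquad∎$$

### 4.3. When the monoid agrees with the group

**Proposition 4.5.** *If no eigenvalue is ordered, then $S=H$.*

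*Proof.* By Lemma 4.2, it suffices to show that $S_0$ is a group. We may assume $S_0\neq\{0\}$.

Every linear form $\ell$ that is nonnegative on $S_0$ vanishes on $S_0$. Under (T2), this follows from Lemma 4.4. Under (T1), the matrix $A^\gamma$ has no positive eigenvalue, so Fact 2.1 forces each nonnegative sequence $\ell(A^{\gamma n}s)$ to be zero.

Hence the convex set $\operatorname{cone}(S_0)$ is dense in its linear span, and therefore equal to it. For $s\in S_0$, Carathéodory's theorem writes $-s$ as a nonnegative combination of linearly independent elements of $S_0$. The coefficients are rational. So $-ms\in S_0$ for some $m\ge1$, and $-s=-ms+(m-1)s\in S_0$. ∎

If exactly one eigenvalue is ordered, then $S$ may be smaller than $H$. It still contains every element of $H$ beyond a threshold.

**Proposition 4.6.** *Suppose that exactly one eigenvalue $\lambda$ is ordered, with monotone form $\xi$. If $g\in H$ and $\hat g(p^-)>p^+$, then $g\in S$.*

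*Proof.* Replacing $A$ by $A^{-1}$ if necessary, we assume that $\lambda$ is the top eigenvalue. By Lemma 4.2, we may assume $S_0\ne\{0\}$. Let $e$ be the eigenvector for $\lambda$ with $\xi(e)=1$.

We claim that $e$ is an interior point of $\operatorname{cone}(S_0)$. Let $\ell\ne0$ be a linear form that is nonnegative on $S_0$. By Lemma 4.4, $\ell_\lambda$ is monotone. Both $\ell_\lambda$ and $\xi$ are positive on $S_0\setminus\{0\}$, so $\ell_\lambda$ is a positive multiple of $\xi$. Hence $\ell(e)=\ell_\lambda(e)>0$. The claim follows from the supporting hyperplane theorem.

By the claim and Lemma 4.2, there is a finite set $F\subseteq S_0$ that generates $H_0$ as a group and has $e$ in the interior of $\operatorname{cone}(F)$. Let $r$ be given by Fact 2.2.

Let $u,c\in S$ be an expanding and a contracting element with fixed points $p^-$ and $p^+$, and with $h(u)=-h(c)=k>0$. Choose $w\in S$ with $h(w)=h(g)$. For $n\ge0$, the element $c^{-n}gu^{-n}w^{-1}$ is a translation by some $z_n\in H_0$, and
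$$g=c^n\,\tau_{z_n}\,w\,u^n.\tag{2}$$
Evaluating $\tau_{z_n}w=c^{-n}gu^{-n}$ at the fixed vector $z_u$ of $u$ gives
$$z_n=A^{kn}\bigl(g(z_u)-z_c\bigr)+z_c-w(z_u).$$
Since $\lambda$ is the top eigenvalue and $\lambda^k>1$,
$$\lambda^{-kn}(z_n-r)\longrightarrow\xi\bigl(g(z_u)-z_c\bigr)\,e=\bigl(\hat g(p^-)-p^+\bigr)\,e .$$
The limit is a positive multiple of $e$. So $z_n-r\in\operatorname{cone}(F)$ for large $n$, and $z_n\in S_0$ by Fact 2.2. By (2), $g\in S$. ∎

### 4.4. Bounding the heights

For each ordered eigenvalue $\lambda$, fix a monotone form with coefficients in $\mathbb Z[\lambda]$. Consider the finite set consisting of $p^-$, $p^+$ and their images under $\hat f$ and $\hat f^{-1}$ for all $f\in X\cup\{g\}$. Choose $\Omega\ge2$ such that, for each of these forms, distinct points of this set are at distance between $1/\Omega$ and $\Omega$. Choose an integer $N_0\geq 0$ such that
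$$|\lambda|^{N_0}\ge\Omega^2\ \text{ for a top eigenvalue},\qquad|\lambda|^{-N_0}\ge\Omega^2\ \text{ for a bottom eigenvalue}.$$
Finally, put $N=\kappa^3+2N_0+5\kappa$.

We will reorder letters using the following observation.

**Lemma 4.7.** *Let $|k_1|,|k_2|\le B$. Any finite sequence of integers in $[-\kappa,\kappa]$ with sum $k_2-k_1$ can be reordered so that its partial sums, started at $k_1$, stay in $[-B-\kappa,B+\kappa]$.*

*Proof.* If the current value differs from $k_2$, some remaining term points towards $k_2$, and we use it. Otherwise we use any term. ∎

Call a generator $x$ *idle* for a monotone form if $\hat x$ fixes both $p^-$ and $p^+$. If $p^-<p^+$, no generator is idle. If $p^-=p^+$, then an expanding and a contracting generator have the same fixed point. By injectivity of the form, they have the same fixed vector $z$, and the idle generators are exactly those fixing $z$. Elements of $G_A$ with a common fixed vector commute.

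**Proposition 4.8.** *If two eigenvalues are ordered and $g\in S$, then $g$ has an $N$-bounded factorization.*

*Proof.* The two forms have the same idle generators. Indeed, suppose $p^-=p^+$ for one form. Then two generators with heights of opposite signs fix a common vector $z$. For the other form, one of them is expanding and the other contracting. So its interval $I$ is also a single point, the image of $z$.

Let $x_1\cdots x_n$ be a factorization of $g$. Consider either form, with eigenvalue $\lambda$. For $p\in\{p^-,p^+\}$, telescoping gives
$$\Omega\ge\hat g(p)-p=\sum_{i=1}^n\lambda^{h(x_1\cdots x_{i-1})}\bigl(\hat x_i(p)-p\bigr).$$
All terms are nonnegative. If $x_i$ is not idle, then $\hat x_i(p)-p\ge1/\Omega$ for one choice of $p$. Hence $\lambda^{h(x_1\cdots x_{i-1})}\le\Omega^2$. Using both the top and the bottom eigenvalue, we get $|h(x_1\cdots x_{i-1})|\le N_0$.

Thus every maximal block of idle letters starts and ends at heights of absolute value at most $N_0+\kappa$. Idle letters commute. Reordering each block by Lemma 4.7 gives an $(N_0+2\kappa)$-bounded factorization. ∎

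It remains to treat targets below the threshold of Proposition 4.6, or exactly on it.

**Proposition 4.9.** *Let $\xi$ be a monotone form with $\hat g(p^-)\le p^+$. If $g\in S$, then $g$ has an $N$-bounded factorization.*

*Proof.* Let $w=x_1\cdots x_n$ be a shortest factorization of $g$. We follow the orbit of $p^-$ by putting
$$y_n=p^-,\qquad y_{i-1}=\hat x_i(y_i),\qquad\text{so that}\quad y_0=\hat g(p^-).$$
Every generator maps $[p^-,\infty)$ into itself and $(p^+,\infty)$ into itself. Since $y_0\le p^+$, all $y_i$ lie in $I$. Therefore
$$p^-=y_n\le y_{n-1}\le\dots\le y_0\le p^+.$$
If $p^-=p^+$, then all letters are idle, and Lemma 4.7 gives a $2\kappa$-bounded factorization. So assume $p^-<p^+$.

Write $w=w^+vw^-$, where the prefix $w^+$ consists of the letters $x_i$ with $y_i=p^+$, and the suffix $w^-$ consists of the letters $x_i$ with $y_{i-1}=p^-$. The letters of $w^+$ fix $p^+$, and hence are contracting. The letters of $w^-$ fix $p^-$, and hence are expanding.

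*The middle part.* Suppose that $v=x_a\cdots x_b$ is nonempty. Then $y_b=p^-$ and $y_{b-1}=\hat x_b(p^-)>p^-$, so $y_{b-1}\ge p^-+1/\Omega$.

At the other end, there are two possibilities. Either $y_{a-1}=p^+$, and then $y_a=\hat x_a^{-1}(p^+)<p^+$. Or $y_{a-1}=\hat g(p^-)<p^+$, and then $y_a\le\hat g(p^-)$. In both cases $y_a\le p^+-1/\Omega$. Consequently,
$$p^-+1/\Omega\le y_i\le p^+-1/\Omega\qquad\text{for }a\le i<b.$$
For such an $i$, let $f=x_{a+1}\cdots x_i$, and let $\alpha$ be the slope of $\hat f$. We have $\hat f(y_i)=y_a$, $\hat f(p^-)\ge p^-$ and $\hat f(p^+)\ge p^+$. Hence
$$\alpha\,(y_i-p^-)\le y_a-p^-\le\Omega\qquad\text{and}\qquad\alpha\,(p^+-y_i)\ge p^+-y_a\ge1/\Omega.$$
This gives $\Omega^{-2}\le\alpha\le\Omega^2$, so $|h(f)|\le N_0$. Accounting for $x_a$ and $x_b$, every prefix of $v$ has height of absolute value at most $N_0+2\kappa$.

*The outer parts.* Suppose that both $w^+$ and $w^-$ have at least $\kappa^2$ letters. Then $w^+$ contains $\kappa$ letters of a common height $k$, and $w^-$ contains $\kappa$ letters of a common height $k'$. The numbers $k$ and $k'$ have opposite signs. Delete $|k'|$ of the former letters and $|k|$ of the latter.

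The new word has the same height as $w$, and it still maps $p^-$ to $\hat g(p^-)$. An affine map of the line is determined by its slope and one value. So the new word is a factorization of $g$, contradicting minimality.

Hence one of $|h(w^+)|$ and $|h(w^-)|$ is at most $\kappa^3$. Since $h(w^+)+h(v)+h(w^-)=h(g)$, both are at most $\kappa^3+N_0+3\kappa$. Heights are monotone along $w^+$ and along $w^-$. It follows that $w$ is $N$-bounded. ∎

We can now assemble the cases.

*Proof of Theorem 4.1.* If $X$ is not two-way, we output $N=\kappa$. Otherwise we determine the ordered eigenvalues by the criterion following Definition 4.3. For each extremal eigenvalue $\lambda$, it suffices to test one eigenform with coefficients in $\mathbb Z[\lambda]$, and its negative. We then answer as follows.

| Ordered eigenvalues | Condition | Outcome | Justification |
|---|---|---|---|
| none | | (a) | Proposition 4.5 |
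| one | $\hat g(p^-)>p^+$ | (a) | Proposition 4.6 |
| one | $\hat g(p^-)\le p^+$ | (b) | Proposition 4.9 |
| two | | (b) | Proposition 4.8 |

The number $\kappa$ is at most linear in the input size. All real numbers involved are elements of the fixed fields $\mathbb Q(\lambda)$ and have polynomial bit size. They can be computed and compared in polynomial time. Taking norms shows that each nonzero difference has absolute value between $2^{-P}$ and $2^P$, where $P$ is polynomial in the input size. So $\log\Omega$, $N_0$ and $N$ can be chosen polynomial. ∎

## 5. Complexity of membership

In outcome (a), the set $X$ is two-way, and we need to decide membership in $H$.

**Lemma 5.1.** *If $X$ is two-way, then deciding whether $g\in H$ reduces in polynomial time to solving a system of linear equations over $\mathbb Z$.*

*Proof.* Some word over $X\cup X^{-1}$ has height $\gamma$. By Lemma 4.7, we may assume that its prefix heights lie in $[-2\kappa,2\kappa]$. A search in this interval therefore finds an element $t\in H$ of height $\gamma$, as a word of length $O(\kappa)$.

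For $f\in G_A$ with $\gamma\mid h(f)$, let $\bar f$ be the translation $ft^{-h(f)/\gamma}$. Let $\Lambda$ be the group generated by the vectors $A^{\gamma j}\bar x$ for $x\in X$ and $0\le j<d$. By the Cayley–Hamilton theorem and $|\det A|=1$, it is invariant under $A^{\gamma}$ and $A^{-\gamma}$. Hence $\Lambda\langle t\rangle$ is a subgroup of $H$ containing $X$, and so equals $H$.

Thus $g\in H$ if and only if $\gamma\mid h(g)$ and $\bar g\in\Lambda$. All these vectors have polynomial size. ∎

*Proof of Theorem 1.1.* Apply Theorem 4.1, followed by Lemma 5.1 in outcome (a) and by Proposition 3.1 in outcome (b). This is an NP procedure. For the lower bound, take translations along one coordinate axis. Membership then becomes the unbounded subset sum problem, which is NP-hard [Lue75].

Now let $d=2$ and let $A$ be part of the input. The top eigenvalue has modulus at least $(1+\sqrt5)/2$, and the bottom eigenvalue has the inverse modulus. So $\kappa$ is still linear in the input size, and $N_0=O(\log\Omega)$. The computations take place in a quadratic field of polynomial description size. All bounds therefore remain polynomial. ∎

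## 6. Undecidability results

We use the following form of Matiyasevich's theorem [Mat93]. There is a fixed finite system of equations of the forms $a=1$, $a+b=c$ and $ab=c$ over $\mathbb N$, with a distinguished variable $a_0$, for which it is undecidable whether a given value of $a_0$ extends to a solution. A fixed system is used in the same way in [BHMR21, Section 7.2] to obtain a fixed undecidable affine $\mathbb Z$-VASS.

### 6.1. The knapsack problem for a tame matrix

Let $\theta$ be a root of $P=T^4-T+1$, and let $R=\mathbb Z[\theta]$. The polynomial $P$ has no real root. It is irreducible modulo $2$, and modulo $3$ it factors as $(T+1)(T^3-T^2+T+1)$ with an irreducible cubic factor. So its Galois group is $S_4$.

In particular, $P$ is not cyclotomic. By Kronecker's theorem, its two pairs of roots have moduli $\rho>1$ and $1/\rho$. No root $\mu$ has a real power. Indeed, if $\mu^n=\bar\mu^n$, then by double transitivity all roots have the same $n$-th power, and hence the same modulus.

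Let $A_m$ be the matrix of multiplication by $(\theta,\theta^2)$ on each summand of $(R\times R)^m\cong\mathbb Z^{8m}$. Its eigenvalues are the roots of $P$ and their squares. So $A_m$ satisfies (T1).

A *shift system* has integer variables, each ranging over $\mathbb N$ or over $\mathbb Z$, and separate *exponent variables* $k_1,\dots,k_r$ ranging over $\mathbb Z$. Quadruples of integer variables represent elements of $R$. Its constraints are linear equations in the integer variables, and *shifts* $y'=\theta^{k_j}y$ with $y,y'\in R$. Several shifts may share an exponent variable.

**Lemma 6.1.** *A shift system with $m$ constraints can be translated into an equivalent knapsack instance in $G_{A_m}$. Only the target depends on the constant terms of the linear equations.*

*Proof.* We allot one summand $R\times R$ to each constraint. To each integer variable we associate a translation. These are chosen so that their combination, with the values of the variables as coefficients, has the following components:

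- $(\text{left-hand side},0)$ in the summand of a linear equation;
- $(-y,-y')$ in the summand of a shift $y'=\theta^{k_j}y$.

Let $L_0$ be the set of these combinations. For $1\le j\le r$, let $L_j$ be the group of translations having a component of the form $(z,z)$ in the summand of each shift with exponent $k_j$, and zero components elsewhere. Each $L_j$ with $0\le j\le r$ is a finitely generated commutative monoid, and hence a product of cyclic monoids.

Let $t$ be the map $z\mapsto A_mz$. The set
$$L_0\;t^*(t^{-1})^*\;L_1\;t^*(t^{-1})^*\cdots L_r\;t^*(t^{-1})^*$$
is a product of cyclic monoids. By (1), its translations are the vectors $b_0+\sum_jA_m^{k_j}b_j$ with $b_j\in L_j$ and $k_j\in\mathbb Z$.

Let the target be the translation with component $(\text{constant term},0)$ for each linear equation, and $(0,0)$ for each shift. In the summand of a shift, reaching the target means that $y=\theta^{k_j}z$ and $y'=\theta^{2k_j}z$ for some $z\in R$. Since $\theta$ is a unit, this is equivalent to $y'=\theta^{k_j}y$. ∎

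**Lemma 6.2.** *The relation $ab=c$ on $\mathbb N$ is the projection of the solution set of a shift system.*

*Proof.* Fix an integer $L$ with $\rho^{2L-8}>4^{10}$. We claim that $ab=c$ if and only if there are $k,k'\in\mathbb Z$ and $z,z'\in R$ such that, for $Y=\theta^{Lk}$,
$$a+b+c+5\le\operatorname{Tr}(\theta^k),\tag{3}$$
$$\theta^{k'}-1=a(Y-1)+(Y-1)^2z,\tag{4}$$
$$(\theta^{k'}-1)\,b=c(Y-1)+(Y-1)^2z'.\tag{5}$$
These conditions can be written as a shift system. The trace is linear, the inequality needs one slack variable, and multiplication by $Y$ consists of $L$ shifts with exponent $k$.

($\Rightarrow$) For $k\ge0$ we have $\operatorname{Tr}(\theta^k)=2\rho^k\cos(k\varphi)+O(1)$ for some angle $\varphi$. This is unbounded above, so we can choose $k$ satisfying (3). Put $k'=aLk$. The congruence $Y^a-1\equiv a(Y-1)$ modulo $(Y-1)^2$ gives (4). Taking $z'=bz$ gives (5).

($\Leftarrow$) Since $\operatorname{Tr}(1)=4$, condition (3) implies $k\ne0$, and so $Y\neq1$. Subtracting (5) from $b$ times (4) shows that $Y-1$ divides $ab-c$ in $R$. Suppose that $ab\ne c$. Taking norms and using (3),
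$$|\operatorname{Nm}(Y-1)|\le|ab-c|^4\le(a+b+c)^8\le4^8\rho^{8|k|}.$$
On the other hand, $Y$ has two conjugates of modulus $\sigma=\rho^{L|k|}\ge2$ and two of modulus $1/\sigma$. Hence
$$|\operatorname{Nm}(Y-1)|\ge(\sigma-1)^2(1-1/\sigma)^2\ge\rho^{2L|k|}/16.$$
Together these give $\rho^{(2L-8)|k|}\le4^{10}$, contradicting the choice of $L$. ∎

*Proof of Theorem 1.2.* In Matiyasevich's system, replace each product by the shift system of Lemma 6.2, and add the equation $a_0=n$. The number $m$ of constraints does not depend on $n$. By Lemma 6.1, the knapsack problem of $G_{A_m}$ is undecidable. ∎

By Theorem 1.1, submonoid membership in the same group is NP-complete.

### 6.2. Membership beyond tame matrices

For completeness, we show that Theorem 1.1 needs some hypothesis on $A$. The idea of computing squares with a unipotent matrix is taken from [BHMR21, Section 7.2]. It is also close to the arguments of [Don25b].

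**Proposition 6.3.** *There is a unipotent matrix $A$ such that submonoid membership in $G_A$ is undecidable.*

*Proof.* By Lagrange's four-square theorem and the identity $2ab=(a+b)^2-a^2-b^2$, Matiyasevich's system can be rewritten over $\mathbb Z$ using only linear equations and equations $k_i=k_j^2$. For each variable $k_j$, we add a variable $k'_j$ and the equation $k_j+k'_j=0$.

The generators are the map $t\colon z\mapsto Az$, its inverse, and one translation for each variable. The target is a translation. The matrix $A$ consists of upper triangular Jordan blocks with eigenvalue one, of three kinds.

- Each variable has a block of size one. Its translation has component $1$ there, and so does the target. Hence this generator is used exactly once. The height at which it is used is arbitrary, and is the value of the variable.
- Each linear equation $\sum_v\alpha_vv=\beta$ has a block of size two, in which the translation of $v$ has component $(0,\alpha_v)$. By (1), the total is $(\sum_v\alpha_vv,\sum_v\alpha_v)$. The target is $(\beta,\sum_v\alpha_v)$.
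- Each equation $k_i=k_j^2$ has a block of size three. The translations of $k_j$ and $k'_j$ contribute $(0,0,1)$, and that of $k_i$ contributes $(0,-1,0)$. As $k'_j=-k_j$ and $\binom{k}{2}+\binom{-k}{2}=k^2$, the total is $(k_j^2-k_i,-1,2)$. The target is $(0,-1,2)$.

The target has a factorization if and only if the system has a solution. Only the target depends on the value of $a_0$. ∎

## 7. Conclusion

We have shown that semigroup membership is NP-complete in $\mathbb Z^d\rtimes_A\mathbb Z$ for every tame matrix $A$, and in particular in every lattice of Sol. Each instance reduces either to a linear system over $\mathbb Z$ or to reachability in a $\mathbb Z$-VASS of polynomial size. The same class of groups separates submonoid membership from the knapsack problem.

Our argument leaves several cases untouched. Proposition 4.6 needs the ordered eigenvalue to be extremal, so we do not cover matrices of $\mathrm{GL}_3(\mathbb Z)$ with three real eigenvalues. We have not treated finite extensions of our groups, and decidability of submonoid membership does not pass to finite extensions in general [Don24]. Finally, we do not know whether knapsack or rational subset membership is decidable in the lattices of Sol. Theorem 1.2 shows that this cannot follow from tameness alone.

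## References

- [BD24] C. Bodart and R. Dong. The Identity Problem in virtually solvable matrix groups over algebraic numbers. Preprint, 2024.
- [BHMR21] M. Blondin, C. Haase, F. Mazowiecki and M. Raskin. Affine extensions of integer vector addition systems with states. *Logical Methods in Computer Science* 17(3), 2021.
- [Bod25] C. Bodart. Membership problems in nilpotent groups. *Journal of Groups, Complexity, Cryptology* 17(1), 2025. arXiv:2401.15504.
- [CCZ20] M. Cadilhac, D. Chistikov and G. Zetzsche. Rational subsets of Baumslag–Solitar groups. In *Proc. ICALP*, 2020.
- [CK05] C. Choffrut and J. Karhumäki. Some decision problems on integer matrices. *RAIRO Theoretical Informatics and Applications* 39(1):125–131, 2005.
- [COSW19] T. Colcombet, J. Ouaknine, P. Semukhin and J. Worrell. On reachability problems for low-dimensional matrix semigroups. In *Proc. ICALP*, 2019.
- [Den79] J. Denef. The Diophantine problem for polynomial rings of positive characteristic. In *Logic Colloquium '78*, North-Holland, 1979.
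- [Don23] R. Dong. Recent advances in algorithmic problems for semigroups. arXiv:2309.10943, 2023.
- [Don24] R. Dong. Submonoid Membership in $n$-dimensional lamplighter groups and S-unit equations. arXiv:2409.07077, 2024.
- [Don25a] R. Dong. The Identity Problem in the special affine group of $\mathbb Z^2$. *Logical Methods in Computer Science* 21(2), 2025. arXiv:2301.09502.
- [Don25b] R. Dong. Linear equations with monomial constraints and decision problems in abelian-by-cyclic groups. In *Proc. SODA*, 2025.
- [FS09] P. Flajolet and R. Sedgewick. *Analytic Combinatorics*. Cambridge University Press, 2009.
- [HH14] C. Haase and S. Halfon. Integer vector addition systems with states. In *Proc. RP*, pages 112–124, 2014.
- [Kho92] A. G. Khovanskii. Newton polyhedron, Hilbert polynomial, and sums of finite sets. *Functional Analysis and Its Applications* 26, 1992.
- [KLZ16] D. König, M. Lohrey and G. Zetzsche. Knapsack and subset sum problems in nilpotent, polycyclic, and co-context-free groups. *Contemporary Mathematics* 677, 2016.
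- [Lue75] G. S. Lueker. Two NP-complete problems in nonnegative integer programming. Technical Report 178, Princeton University, 1975.
- [Mal58] A. I. Mal'cev. On homomorphisms onto finite groups. *Uchenye Zapiski Ivanovskogo Gos. Ped. Instituta* 18, 1958.
- [Mar47] A. Markov. On certain insoluble problems concerning matrices. *Doklady Akad. Nauk SSSR* 57, 1947.
- [Mat93] Yu. Matiyasevich. *Hilbert's Tenth Problem*. MIT Press, 1993.
- [Mih58] K. A. Mihailova. The occurrence problem for direct products of groups. *Doklady Akad. Nauk SSSR* 119, 1958.
- [Phe87] T. Pheidas. An undecidability result for power series rings of positive characteristic. *Proceedings of the AMS* 99, 1987.
- [Rom23] V. Roman'kov. Undecidability of the submonoid membership problem for a sufficiently large finite direct power of the Heisenberg group. *Siberian Electronic Mathematical Reports* 20, 2023.
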